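\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\def\Ad{\operatorname{Ad}}
\def\id{\operatorname{id}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\OO{\mathcal{O}}
\def\TT{\mathcal{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Equilibrium states and a transfer operator]{Equilibrium states for self-similar actions\\ via a transfer operator on the Toeplitz algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Laca, Raeburn, Ramagge and Whittaker on the KMS states of the Toeplitz and Cuntz-Pimsner algebras of a self-similar group action. We express the KMS condition in terms of one unital positive map $L$ on the Toeplitz algebra. Above the critical inverse temperature, the parametrisation of the KMS states by traces on the group algebra then amounts to inverting $\id-rL$ for some $r<1$. At the critical value, iterating $L$ gives a KMS state on the Cuntz-Pimsner algebra, and for finite-state actions a maximum principle shows that there is no other.
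\end{abstract}

\maketitle

\section{Introduction}

A self-similar action of a group $G$ on the words in a finite alphabet $X$ has a Toeplitz algebra $\TT(G,X)$ and a Cuntz-Pimsner algebra $\OO(G,X)$ \cite{nek,lrrw}, and the gauge action gives each of them a time evolution. Laca, Raeburn, Ramagge and Whittaker \cite{lrrw} found a phase transition in the equilibrium states, or KMS states, of these systems. The Toeplitz algebra has no KMS$_\beta$ states when $\beta<\log|X|$. When $\beta>\log|X|$, an explicit series identifies its KMS$_\beta$ states with the normalised traces on $C^*(G)$. When $\beta=\log|X|$, its KMS$_\beta$ states are those which come from $\OO(G,X)$; there is always at least one, and there is exactly one if the action is finite-state, and in particular if it is contracting. Here we give a simpler proof of all these assertions, including the formulas for the states.

Several proofs are already available. The one in \cite{lrrw} checks the KMS condition on pairs of spanning elements, builds states as sums of vector states in an induced representation, and recovers an arbitrary KMS state from a corner by means of an increasing sequence of projections. It reaches the critical state by letting $\beta$ decrease to $\log|X|$, and proves uniqueness by an inductive estimate on numbers of fixed words. One can instead start from the theorem of Laca and Neshveyev \cite[Theorem~2.1]{ln}, which matches the KMS states of a Toeplitz-Pimsner algebra with the traces on the coefficient algebra satisfying an inequality $F\tau\leq\tau$. A geometric series in $F$ then solves the inequality. The work on this route lies in extending the trace to a state, which is done in \cite{ln} by inducing traces to the Fock module and perturbing the dynamics. Kakariadis \cite{kak} does it for modules of finite rank using induced representations and the inductive-limit structure of the core. There are also generalisations to right LCM semigroups \cite{abls,blrs}, and a groupoid treatment by Neshveyev and Stammeier \cite{ns} which rests on Renault's disintegration theorem. Uniqueness at the critical value, and the corresponding question for traces, have been revisited in \cite{cs,yos,ms}.

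We avoid the extension problem by summing the geometric series on the Toeplitz algebra itself. If $\{s_x:x\in X\}$ are the generating isometries, then $L(a)=|X|^{-1}\sum_xs_x^*as_x$ defines a unital positive map on $\TT(G,X)$. With $r=|X|e^{-\beta}$, every functional $\phi$ satisfies
\[
(\phi-r\,\phi\circ L)(s_xa)=\phi(s_xa)-e^{-\beta}\phi(as_x),
\]
and the vanishing of the right-hand side is the KMS condition for $s_x$. So for $r<1$, the invertible operator $\id-rL$ converts KMS states into functionals which vanish on every $s_x\TT(G,X)$, and these are easy to list. Existence, injectivity, surjectivity and continuity of the parametrisation all follow in one step. For $r=1$ we need fixed points of $L$. We find one by iteration, and compare it with any other at a group element where the difference is largest.

Most of the ingredients have precedents. Geometric series of this kind are applied to measures, traces or vectors in \cite{el,ln,hlrs}, and our vacuum states are the generalised Fock states of \cite{ln}. On a Cuntz algebra, $L$ is the standard left inverse of the canonical endomorphism (see \cite{dr}). Related operators are used in \cite{pwy} to find KMS states, and in \cite{fow} to describe the states of Toeplitz-Cuntz algebras. The presentation in Lemma~\ref{present}, the representation in Lemma~\ref{vacuum}, the projection $P$, the sets $F_g^k$ and the recursion \eqref{mean} all occur in \cite{lrrw}, and the maximum principle is the usual one for finite absorbing Markov chains. Our contribution is the use of Proposition~\ref{char} to run the whole argument on the Toeplitz algebra, together with the short proof of uniqueness. We assume no result from the papers just cited: the background we need is the GNS construction, the Cauchy-Schwarz inequality, weak* compactness of the state space, and the fact that unital positive maps have norm one.

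After fixing definitions in \S\ref{sec:alg}, we rewrite the KMS condition in \S\ref{sec:char}, and rule out $\beta<\log|X|$ there. We treat $\beta>\log|X|$ in \S\ref{sec:above} (Theorem~\ref{above}) and $\beta=\log|X|$ in \S\ref{sec:crit} (Theorem~\ref{critical}), and finish with an example.

\section{Self-similar actions and their algebras}\label{sec:alg}

Let $X$ be a finite set with $N:=|X|\geq1$, and let $X^*=\bigcup_{k\geq0}X^k$ be the set of words in $X$. A faithful action of a group $G$ on $X^*$ is \emph{self-similar} if it fixes the empty word $\varnothing$ and, for each $g\in G$ and $x\in X$, the word $g\cdot x$ is a letter and there is $g|_x\in G$ with $g\cdot(xw)=(g\cdot x)(g|_x\cdot w)$ for all $w\in X^*$. By induction, $G$ permutes each $X^k$, and for each word $v$ there is a \emph{restriction} $g|_v\in G$ with $g\cdot(vw)=(g\cdot v)(g|_v\cdot w)$ for all $w$. Faithfulness makes $g|_v$ unique, and therefore
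\begin{equation}\label{cocycle}
e|_v=e,\qquad g|_\varnothing=g,\qquad g|_{vw}=(g|_v)|_w,\qquad (gh)|_v=g|_{h\cdot v}\,h|_v.
\end{equation}
The action is \emph{finite-state} if each set $\{g|_v:v\in X^*\}$ is finite. It is \emph{contracting} if there is one finite set which, for each $g$, contains $g|_v$ for all sufficiently long $v$. Contracting actions are finite-state because each $X^k$ is finite.

We write $\delta_g$ for the canonical unitaries in the full group algebra $C^*(G)$. Let $M$ be the right Hilbert $C^*(G)$-module with orthonormal basis $\{e_x:x\in X\}$. By \eqref{cocycle}, the formula $\delta_g\cdot e_x=e_{g\cdot x}\cdot\delta_{g|_x}$ defines a unitary representation of $G$ on $M$, and hence a left action of $C^*(G)$. A \emph{representation} of $M$ in a $C^*$-algebra is a linear map $t$ on $M$ together with a homomorphism $\pi$ on $C^*(G)$ such that $t(a\cdot m\cdot b)=\pi(a)t(m)\pi(b)$ and $t(m)^*t(n)=\pi(\langle m,n\rangle)$. Since $a\in C^*(G)$ acts as the finite-rank operator $\sum_x\Theta_{a\cdot e_x,e_x}$, Pimsner's covariance condition \cite{pim} reads
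\begin{equation}\label{cov}
\pi(a)=\sum_{x\in X}t(a\cdot e_x)t(e_x)^*\quad\text{for all $a\in C^*(G)$.}
\end{equation}
The \emph{Toeplitz algebra} $\TT=\TT(G,X)$ is universal for representations of $M$, and the \emph{Cuntz-Pimsner algebra} $\OO=\OO(G,X)$ is universal for those satisfying \eqref{cov}.

\begin{lemma}\label{present}
The algebra $\TT$ is the universal unital $C^*$-algebra generated by a unitary representation $u$ of $G$ and elements $\{s_x:x\in X\}$ such that
\begin{equation}\label{rel}
s_x^*s_y=\delta_{x,y}1\quad\text{and}\quad u_gs_x=s_{g\cdot x}u_{g|_x},
\end{equation}
and $\OO$ is its quotient by the ideal generated by the projection $P:=1-\sum_xs_xs_x^*$. With $s_v:=s_{v_1}\cdots s_{v_k}$ for $v\in X^k$ and $s_\varnothing:=1$, the $*$-algebra $\cA$ generated by the $u_g$ and $s_x$ is spanned by the elements $s_vu_gs_w^*$.
\end{lemma}

\begin{proof}
For a representation $(t,\pi)$, the elements $u_g=\pi(\delta_g)$ and $s_x=t(e_x)$ satisfy \eqref{rel}, with $\pi(1)$ as identity. Given $(u,s)$ satisfying \eqref{rel}, take $\pi$ to be the integrated form $\pi_u$ of $u$, and set $t(\sum_xe_x\cdot a_x)=\sum_xs_x\pi(a_x)$. Then $t$ respects the right action, and the two relations say that it respects the inner product and the left action. These constructions are mutually inverse and do not change the $C^*$-algebra generated. Condition \eqref{cov} becomes $\pi(a)=\pi(a)(1-P)$ for all $a$, that is, $P=0$.

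The relations give $u_gs_v=s_{g\cdot v}u_{g|_v}$ and $s_{g\cdot x}^*u_g=u_{g|_x}s_x^*$. So the span of the $s_vu_gs_w^*$ is stable under left multiplication by each $u_h$, $s_x$ and $s_x^*$. It contains $1$, and hence is $\cA$.
\end{proof}

The dynamics $\sigma$ on $\TT$ is given by $\sigma_t(u_g)=u_g$ and $\sigma_t(s_x)=e^{it}s_x$ for $t\in\R$. It fixes $P$, and so passes to $\OO$. The elements of $\cA$ are analytic, and $\sigma_{i\beta}$ is the algebra automorphism of $\cA$ which multiplies $s_vu_gs_w^*$ by $e^{-\beta(|v|-|w|)}$. For $\beta\in\R$, a \emph{KMS$_\beta$ state} of $\TT$ is a $\sigma$-invariant state $\phi$ such that
\begin{equation}\label{kms}
\phi(ba)=\phi(a\,\sigma_{i\beta}(b))
\end{equation}
for all $a,b\in\cA$; by continuity, \eqref{kms} then holds for all $a\in\TT$. The KMS$_\beta$ states of $\OO$ are the states which lift to KMS$_\beta$ states of $\TT$, and we identify them with their lifts. (For $\beta\neq0$, invariance follows from \eqref{kms} with $a=1$. Requiring it at $\beta=0$ is a convention which matters only in the degenerate case $N=1$, where $\OO=C(\T)$.)

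\section{A characterisation of KMS states by a transfer operator}\label{sec:char}

We define a unital positive map $L:\TT\to\TT$ by
\[
L(a)=\frac1N\sum_{x\in X}s_x^*as_x.
\]
Then $L^k(a)=N^{-k}\sum_{y\in X^k}s_y^*as_y$, and since $s_y^*u_gs_y=s_y^*s_{g\cdot y}u_{g|_y}$, we have
\begin{equation}\label{Lk}
L^k(u_g)=N^{-k}\sum_{\{y\in X^k\,:\,g\cdot y=y\}}u_{g|_y}.
\end{equation}
We say that a bounded functional $f$ on $\TT$ is \emph{invariant} if it is fixed by all the automorphisms $\sigma_t$ and $\Ad u_g$. We say that $f$ is a \emph{vacuum functional} if $f(s_xa)=0$ for all $x\in X$ and $a\in\TT$.

\begin{prop}\label{char}
Suppose that $\phi$ is a state of $\TT$ and $\beta\in\R$, and set $r:=Ne^{-\beta}$.
\begin{enumerate}
\item\label{chara} The state $\phi$ is KMS$_\beta$ if and only if it is invariant and $\phi-r\,\phi\circ L$ is a vacuum functional.
\item\label{charb} If $\phi$ is KMS$_\beta$, then
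\begin{align}
(\phi-r\,\phi\circ L)(a)&=\phi(PaP)&&\text{for $a\in\TT$, and}\label{defect}\\
\phi(s_vu_gs_w^*)&=\delta_{v,w}\,e^{-\beta|v|}\phi(u_g)&&\text{for $v,w\in X^*$ and $g\in G$.}\label{values}
\end{align}
In particular $1-r=\phi(P)\geq0$, so $\beta\geq\log N$.
\end{enumerate}
\end{prop}

\begin{proof}
If \eqref{kms} holds for $b$ and $b'$ and all $a\in\TT$, then
\[
\phi(bb'a)=\phi(b'a\,\sigma_{i\beta}(b))=\phi(a\,\sigma_{i\beta}(bb')).
\]
So it is enough to test \eqref{kms} on $b=u_g$, $s_x$ and $s_x^*$. For $b=u_g$ it says that $\phi\circ\Ad u_g=\phi$. For $b=s_x$ it says that $\phi(s_xa)=e^{-\beta}\phi(as_x)$ for all $a$, and taking complex conjugates gives the condition for $b=s_x^*$. Since $L(s_xa)=N^{-1}as_x$, we have
\[
(\phi-r\,\phi\circ L)(s_xa)=\phi(s_xa)-e^{-\beta}\phi(as_x),
\]
and \eqref{chara} follows.

Now suppose that $\phi$ is KMS$_\beta$. Then $r\phi(L(a))=e^{-\beta}\sum_x\phi(s_x^*as_x)=\sum_x\phi(s_xs_x^*a)$, so the left-hand side of \eqref{defect} is $\phi(Pa)=\phi(P(Pa))=\phi(PaP)$. If $|v|\neq|w|$, then \eqref{values} follows from $\sigma$-invariance. If $|v|=|w|$, then $s_w^*s_v=\delta_{v,w}1$, and \eqref{values} is \eqref{kms} with $b=s_v$ and $a=u_gs_w^*$.
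\end{proof}

\begin{lemma}\label{inv}
If $f$ is an invariant functional on $\TT$, then so is $f\circ L$.
\end{lemma}

\begin{proof}
The map $L$ commutes with each $\sigma_t$. For $g\in G$, we reindex the sum by $x\mapsto g\cdot x$ and use $s_{g\cdot x}^*u_g=u_{g|_x}s_x^*$ to get
\[
f\big(L(u_gau_g^*)\big)=\frac1N\sum_{x\in X}f\big(u_{g|_x}s_x^*as_xu_{g|_x}^*\big)=\frac1N\sum_{x\in X}f(s_x^*as_x)=f(L(a)).\qedhere
\]
\end{proof}

\section{KMS states above the critical inverse temperature}\label{sec:above}

The following result comprises Theorems~5.1 and~6.1 of \cite{lrrw}.

\begin{thm}\label{above}
Let $(G,X)$ be a self-similar action and let $\beta>\log N$. There is an affine weak* homeomorphism $\tau\mapsto\psi_{\beta,\tau}$ of the set of normalised traces on $C^*(G)$ onto the set of KMS$_\beta$ states of $(\TT,\sigma)$ such that
\begin{equation}\label{formula}
\psi_{\beta,\tau}(s_vu_gs_w^*)=\delta_{v,w}\,(1-Ne^{-\beta})\sum_{k=0}^\infty e^{-\beta(k+|v|)}\sum_{\{y\in X^k\,:\,g\cdot y=y\}}\tau(\delta_{g|_y}).
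\end{equation}
\end{thm}

The traces enter through a lemma in which $\beta$ plays no part.

\begin{lemma}\label{vacuum}
For each normalised trace $\tau$ on $C^*(G)$ there is a unique vacuum state $\omega_\tau$ of $\TT$ with $\omega_\tau(u_g)=\tau(\delta_g)$ for all $g\in G$. The map $\tau\mapsto\omega_\tau$ is an affine homeomorphism onto the set of invariant vacuum states.
\end{lemma}

\begin{proof}
A vacuum state vanishes on each $s_x\TT$, and hence on each $\TT s_x^*$. So it vanishes on $s_vu_gs_w^*$ unless $v=w=\varnothing$, and is determined by its values on the $u_g$.

Let $(H,\rho,\xi)$ be the GNS triple of $\tau$, and let $\{\varepsilon_v\}$ be the usual basis of $\ell^2(X^*)$. On $\ell^2(X^*)\otimes H$ we define
\[
S_x(\varepsilon_v\otimes\eta)=\varepsilon_{xv}\otimes\eta\quad\text{and}\quad U_g(\varepsilon_v\otimes\eta)=\varepsilon_{g\cdot v}\otimes\rho(\delta_{g|_v})\eta.
\]
The $S_x$ are isometries with orthogonal ranges. By \eqref{cocycle}, $U$ is a unitary representation, and both $U_gS_x$ and $S_{g\cdot x}U_{g|_x}$ send $\varepsilon_v\otimes\eta$ to $\varepsilon_{g\cdot(xv)}\otimes\rho(\delta_{g|_{xv}})\eta$. So we have a representation of $\TT$. Every $S_x^*$ annihilates $\varepsilon_\varnothing\otimes\xi$, so this vector defines a vacuum state $\omega_\tau$, and $\omega_\tau(u_g)=\tau(\delta_g)$.

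Let $\alpha$ be $\sigma_t$ or $\Ad u_h$. Then $\alpha$ maps each $s_x\TT$ into some $s_y\TT$, so $\omega_\tau\circ\alpha$ is a vacuum state. Because $\tau$ is a trace, $\omega_\tau\circ\alpha$ agrees with $\omega_\tau$ on the $u_g$, and hence everywhere. Thus $\omega_\tau$ is invariant. Conversely, an invariant vacuum state $\omega$ satisfies $\omega(u_gu_h)=\omega(u_hu_g)$, so $\tau:=\omega\circ\pi_u$ is a normalised trace, and $\omega=\omega_\tau$. Thus $\omega\mapsto\omega\circ\pi_u$ is a continuous affine bijection between compact Hausdorff spaces, and its inverse is $\tau\mapsto\omega_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{above}]
Since $r:=Ne^{-\beta}<1$ and $\|L\|=1$, the series
\[
R:=(1-r)\sum_{k=0}^\infty r^kL^k
\]
converges in norm to a unital positive map on $\TT$, with inverse $R^{-1}=(1-r)^{-1}(\id-rL)$. By Lemma~\ref{inv}, composing with $R$ or $R^{-1}$ preserves invariance.

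If $\omega$ is an invariant vacuum state, then $\phi:=\omega\circ R$ is an invariant state with $\phi-r\,\phi\circ L=(1-r)\omega$, and so is KMS$_\beta$ by Proposition~\ref{char}. If $\phi$ is a KMS$_\beta$ state, then the same proposition shows that $\phi\circ R^{-1}$ is a unital invariant vacuum functional, which is positive by \eqref{defect}. So the linear weak* homeomorphism $f\mapsto f\circ R$ of $\TT^*$ carries the invariant vacuum states onto the KMS$_\beta$ states. By Lemma~\ref{vacuum}, we can take $\psi_{\beta,\tau}:=\omega_\tau\circ R$. Then \eqref{values} gives
\[
\psi_{\beta,\tau}(s_vu_gs_w^*)=\delta_{v,w}\,e^{-\beta|v|}(1-r)\sum_{k=0}^\infty r^k\omega_\tau(L^k(u_g)),
\]
and substituting \eqref{Lk} gives \eqref{formula}.
\end{proof}

\section{KMS states on the Cuntz-Pimsner algebra}\label{sec:crit}

For $g\in G$ and $k\geq0$, let $F_g^k:=\{v\in X^k:g\cdot v=v\text{ and }g|_v=e\}$. The next result comprises Propositions~7.1 and~7.2 and Theorem~7.3 of \cite{lrrw}.

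\begin{thm}\label{critical}
Let $(G,X)$ be a self-similar action.
\begin{enumerate}
\item\label{crita} A KMS$_\beta$ state of $(\TT,\sigma)$ factors through $\OO$ if and only if $\beta=\log N$. In particular, $\log N$ is the only possible inverse temperature for $(\OO,\sigma)$.
\item\label{critb} For each $g\in G$, the sequence $N^{-k}|F_g^k|$ increases to a limit $c_g$, and $c_g<1$ when $g\neq e$. There is a KMS$_{\log N}$ state $\psi$ of $(\OO,\sigma)$ such that
\begin{equation}\label{critformula}
\psi(s_vu_gs_w^*)=\delta_{v,w}\,N^{-|v|}c_g.
\end{equation}
\item\label{critc} If the action is finite-state, and in particular if it is contracting, then $(\OO,\sigma)$ has no KMS state other than $\psi$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{critical}\,\eqref{crita}]
A KMS$_\beta$ state $\phi$ has $\phi(P)=1-Ne^{-\beta}$, so it can factor through $\OO$ only if $\beta=\log N$. In that case $\phi(P)=0$, and the Cauchy-Schwarz inequality shows that $\phi$ vanishes on $P\TT$. Hence $\phi(bPa)=\phi(Pa\,\sigma_{i\beta}(b))=0$ for $a,b\in\cA$, and $\phi$ vanishes on the ideal generated by $P$.
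\end{proof}

It now follows from \eqref{defect} that every KMS$_{\log N}$ state $\phi$ satisfies $\phi=\phi\circ L$. So by \eqref{Lk} we have
\begin{equation}\label{mean}
\phi(u_g)=N^{-k}\sum_{\{y\in X^k\,:\,g\cdot y=y\}}\phi(u_{g|_y})\quad\text{for all $g\in G$ and $k\geq0$.}
\end{equation}
If $g\neq e$, then $g$ moves some word, and when $k$ is the length of that word the sum has at most $N^k-1$ terms.

\begin{proof}[Proof of Theorem~\ref{critical}\,\eqref{critb}]
Let $\tau_e$ be the trace on $C^*(G)$ coming from the regular representation, so that $\tau_e(\delta_g)=\delta_{g,e}$. By Lemmas~\ref{vacuum} and~\ref{inv}, each $\psi_k:=\omega_{\tau_e}\circ L^k$ is an invariant state, and \eqref{Lk} gives $\psi_k(u_g)=N^{-k}|F_g^k|$. Appending any letter to a word in $F_g^k$ gives a word in $F_g^{k+1}$, so these numbers increase to a limit $c_g\leq1$.

If $|v|\neq|w|$, then $\psi_k(s_vu_gs_w^*)=0$ by $\sigma$-invariance. If $|v|=|w|=n$, then $L^n(s_vu_gs_w^*)=\delta_{v,w}N^{-n}u_g$, and hence
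\[
\psi_{k+n}(s_vu_gs_w^*)=\delta_{v,w}N^{-n}\psi_k(u_g)\to\delta_{v,w}N^{-n}c_g\quad\text{as $k\to\infty$.}
\]
Since $\cA$ is dense, the states $\psi_k$ converge weak* to an invariant state $\psi$ satisfying \eqref{critformula}. We have $\psi\circ L=\lim_k\psi_{k+1}=\psi$, so $\psi$ is KMS$_{\log N}$ by Proposition~\ref{char}, and factors through $\OO$ by part~\eqref{crita}. For $g\neq e$, applying \eqref{mean} to $\psi$ gives $c_g\leq1-N^{-k}$ for some $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{critical}\,\eqref{critc}]
Let $\phi$ be a KMS state of $\OO$; its inverse temperature is $\log N$. Fix $g\in G$. The finite set $E:=\{g|_v:v\in X^*\}$ contains $g$ and is closed under restriction. Choose $h\in E$ for which $m:=|\phi(u_h)-\psi(u_h)|$ is largest. If $h=e$, then $m=0$. If not, then $h$ moves a word of some length $k$, and \eqref{mean} gives
\[
m\leq N^{-k}\sum_{\{y\in X^k\,:\,h\cdot y=y\}}\big|\phi(u_{h|_y})-\psi(u_{h|_y})\big|\leq(1-N^{-k})\,m,
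\]
so again $m=0$. Thus $\phi(u_g)=\psi(u_g)$ for every $g$, and \eqref{values} implies that $\phi=\psi$.
\end{proof}

\begin{remark}
The same iteration gives an exact criterion for uniqueness; for criteria of this type for right LCM semigroups, see \cite{blrs,ns}. Let $G_g^k:=\{v\in X^k:g\cdot v=v\}$. Prefixes of fixed words are fixed, so $N^{-k}|G_g^k|$ decreases to a limit $d_g$. Replacing $\tau_e$ by the trivial character in the proof of part~\eqref{critb} therefore gives a KMS state of $\OO$ with value $d_g$ at $u_g$. On the other hand, for every KMS state $\phi$ of $\OO$, equation \eqref{mean} gives
\[
\big|\phi(u_g)-N^{-k}|F_g^k|\,\big|\leq N^{-k}\big(|G_g^k|-|F_g^k|\big),
\]
and hence $|\phi(u_g)-c_g|\leq d_g-c_g$. So $(\OO,\sigma)$ has a unique KMS state if and only if $c_g=d_g$ for all $g\in G$.
\end{remark}

\section{An example}

The Grigorchuk group acts on words in $X=\{x,y\}$, and has generators $a,b,c,d$. The generator $a$ interchanges the two letters and has $a|_x=a|_y=e$. The others fix both letters, and
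\[
(b|_x,b|_y)=(a,c),\qquad(c|_x,c|_y)=(a,d),\qquad(d|_x,d|_y)=(e,b).
\]
By \eqref{cocycle}, the elements with finitely many restrictions form a subgroup. It contains the generators, so the action is finite-state, and $\OO$ has a unique KMS state $\psi$. Taking $k=1$ in \eqref{mean} gives $\psi(u_a)=0$, and then
\[
2\psi(u_b)=\psi(u_c),\qquad2\psi(u_c)=\psi(u_d),\qquad2\psi(u_d)=1+\psi(u_b).
\]
Thus $\psi$ takes the values $\frac17$, $\frac27$ and $\frac47$ at $u_b$, $u_c$ and $u_d$. These agree with the values found in \cite[\S8]{lrrw} by counting paths in the Moore diagram.

\begin{thebibliography}{99}

\bibitem{abls} Z. Afsar, N. Brownlowe, N.S. Larsen and N. Stammeier, \emph{Equilibrium states on right LCM semigroup $C^*$-algebras}, arXiv:1611.01052.

\bibitem{blrs} N. Brownlowe, N.S. Larsen, J. Ramagge and N. Stammeier, \emph{$C^*$-algebras of right LCM monoids and their equilibrium states}, arXiv:1902.02674.

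\bibitem{cs} J. Claramunt and A. Sims, \emph{Preferred traces on $C^*$-algebras of self-similar groupoids arising as fixed points}, arXiv:1712.00302.

\bibitem{dr} S. Doplicher and J.E. Roberts, \emph{Duals of compact Lie groups realized in the Cuntz algebras and their actions on $C^*$-algebras}, J. Funct. Anal. \textbf{74} (1987), 96--120.

\bibitem{el} R. Exel and M. Laca, \emph{Partial dynamical systems and the KMS condition}, Comm. Math. Phys. \textbf{232} (2003), 223--277.

\bibitem{fow} N.J. Fowler, \emph{States of Toeplitz-Cuntz algebras}, J. Operator Theory \textbf{42} (1999), 121--144.

\bibitem{hlrs} A. an Huef, M. Laca, I. Raeburn and A. Sims, \emph{KMS states on the $C^*$-algebras of finite graphs}, J. Math. Anal. Appl. \textbf{405} (2013), 388--399.

\bibitem{kak} E.T.A. Kakariadis, \emph{Entropy theory for the parametrization of the equilibrium states of Pimsner algebras}, arXiv:1712.08795.

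\bibitem{ln} M. Laca and S. Neshveyev, \emph{KMS states of quasi-free dynamics on Pimsner algebras}, J. Funct. Anal. \textbf{211} (2004), 457--482.

\bibitem{lrrw} M. Laca, I. Raeburn, J. Ramagge and M.F. Whittaker, \emph{Equilibrium states on the Cuntz-Pimsner algebras of self-similar actions}, J. Funct. Anal. \textbf{266} (2014), 6619--6661; arXiv:1301.4722.

\bibitem{ms} A. Miller and E. Scarparo, \emph{Invariant measures and traces on groupoid $C^*$-algebras}, arXiv:2603.04020.

\bibitem{nek} V. Nekrashevych, \emph{$C^*$-algebras and self-similar groups}, J. Reine Angew. Math. \textbf{630} (2009), 59--123.

\bibitem{ns} S. Neshveyev and N. Stammeier, \emph{The groupoid approach to equilibrium states on right LCM semigroup $C^*$-algebras}, arXiv:1912.03141.

\bibitem{pim} M.V. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz-Krieger algebras and crossed products by $\mathbb{Z}$}, Fields Inst. Commun., vol.~12, Amer. Math. Soc., Providence, 1997, pp.~189--212.

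\bibitem{pwy} C. Pinzari, Y. Watatani and K. Yonetani, \emph{KMS states, entropy and the variational principle in full $C^*$-dynamical systems}, Comm. Math. Phys. \textbf{213} (2000), 331--379.

\bibitem{yos} K. Yoshida, \emph{A von Neumann algebraic approach to self-similar group actions}, arXiv:1905.03986.

\end{thebibliography}

\end{document}
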